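\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amssymb}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\CS}{CS}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}
\title{Nahm poles and hyperbolic volume}
\author{Claude}
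\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\SO(3)$ Kapustin--Witten equations on $Y\times(0,\infty)$, with a Nahm pole along the boundary, when $Y$ is a hyperbolic 3-manifold. A conjecture of Mikhaylov, motivated by the volume conjecture for the Teichm\"uller TQFT, predicts that only the flat connection of the hyperbolic structure contributes to the count of solutions. We introduce a renormalized Chern--Simons functional, we prove that it vanishes at the pole for every solution, and we compute its evolution. We deduce that Kronheimer's explicit solution is the only one, provided that the Lichnerowicz Laplacian of $Y$ is non-negative on trace-free tensors. We then verify this condition for the Weeks manifold, and for cone-manifolds along every hyperbolic two-bridge knot. For a general $Y$ the conjecture remains open; we show that any further solution must be large and almost abelian at some point.
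\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Three subjects meet in this paper: the \emph{Kapustin--Witten equations}, with their singular \emph{Nahm pole boundary condition}; the appearance of \emph{hyperbolic volume} in quantum invariants of 3-manifolds; and the \emph{spectral geometry} of hyperbolic 3-manifolds.

The Kapustin--Witten equations \cite{KW} couple a connection $A$ on a 4-manifold to a Lie algebra valued 1-form $\phi$. On a cylinder $Y\times(0,\infty)$, with coordinate $y$ on the second factor, they become the gradient flow of the imaginary part of the Chern--Simons functional of $A+i\phi$. Witten \cite{Wit} proposed to count the flow lines which approach a flat connection as $y\to\infty$, and for which $y\phi$ converges to an orthonormal coframe as $y\to0$. The behavior of these \emph{Nahm pole solutions} near $y=0$ was analyzed by Mazzeo--Witten \cite{MW} and He \cite{HeExp}, and their compactness properties by Taubes \cite{Tau}. Determining all of them is a much harder matter. Mazzeo and Witten did so on the flat half-space, and He and Mazzeo \cite{HM} when $Y$ is the product of a circle and a surface; both arguments rest on Weitzenb\"ock formulas. On the round sphere, Leung and Takahashi \cite{LT} obtained a uniform energy bound, by comparing an arbitrary solution with an explicit one.

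When $Y$ is hyperbolic, with Levi-Civita connection $\omega$ and soldering form $e$, there is an explicit \emph{model solution}
\[
A=\omega,\qquad\phi=\coth(y)\,e,
\]
due to Kronheimer (cf. \S2.3 of \cite{HeGlu}). It converges to the flat connection $\omega+ie$ of the hyperbolic structure. Mikhaylov \cite{Mik} argued that Nahm pole solutions define the integration cycle of the Teichm\"uller TQFT. Andersen and Kashaev \cite{AK} conjectured that the partition function of this theory decays at a rate given by the hyperbolic volume, which is the fastest rate that any flat connection can produce. Mikhaylov was thus led, in \S4 of \cite{Mik}, to a conjecture on the count of Nahm pole solutions: the flat connection of the hyperbolic structure should contribute once, and no other flat connection should contribute at all. The strongest form of this prediction is that \emph{the model solution is the only Nahm pole solution}. To our knowledge, neither form has been established for any closed hyperbolic 3-manifold. The difficulty is that the Ricci term in the Weitzenb\"ock formula is negative, and is not even integrable near the pole.

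In this paper we prove the strong form for a class of hyperbolic manifolds and cone-manifolds, singled out by a spectral condition. We do not prove it for every hyperbolic manifold.

\subsection*{Main results of the paper}

Let $Y$ be a closed oriented hyperbolic 3-manifold, possibly with cone singularities along a graph. Nahm pole solutions are understood in the weak sense of Taubes (Definition \ref{def:nahm}); in particular, they are not assumed to converge as $y\to\infty$. We regard $\phi$ and $B=\star F_A$ as $3\times3$ matrices, and we set $f=\coth y$. Our main tool is the \emph{renormalized Chern--Simons functional}
\[
\Psi(y)=\int_{Y\times\{y\}}\Big(\langle\phi,B\rangle-\frac{\det\phi}{f^2}-2f\Big).
\]
Its terms diverge separately as $y\to0$. Our first result shows that their sum does not depend on the solution in the limit, and describes its evolution.

\begin{thm*}
(Theorem \ref{thm:identity}) For every Nahm pole solution, $\Psi(y)\to0$ as $y\to0$. Moreover, with $\nu=1-f^{-2}$,
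\[
\Psi'=\big\|B-f^{-2}\cof\phi\big\|^2+\Big(1-\frac\nu2\Big)\|d_A\phi\|^2+\nu\Big(\frac12\|\nabla_A\phi\|^2+f^2\int_Y\U(\phi/f)\Big),
\]
where $\U(\gamma)=|\cof\gamma|^2-2\det\gamma+2-|\gamma|^2$.
\end{thm*}

If the solution converges to a flat connection with holonomy $\rho$, then $\Psi$ converges to $2(\Vol(\rho)-\Vol(Y))$. Thus, whenever $\Psi'\geq0$, the limit has at least the volume of $Y$. The only term of $\Psi'$ which can be negative is the polynomial $\U$, and we control it with a spectral gap. Denote by $\Lambda(Y)$ the bottom of the spectrum of $\nabla^*\nabla$ on trace-free symmetric 2-tensors. On these tensors the Lichnerowicz Laplacian is $\nabla^*\nabla-6$.

\begin{thm*}
(Theorem \ref{thm:unique}) If $\Lambda(Y)\geq6$, then every Nahm pole solution is isomorphic to the model solution.
\end{thm*}

Under this hypothesis the moduli space is a point for the flat connection of the hyperbolic structure, and is empty for every other flat connection. We verify the hypothesis in two situations.

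\begin{thm*}
(Theorems \ref{thm:weeks}, \ref{thm:bridge}) The model solution is the only Nahm pole solution when $Y$ is:
\begin{enumerate}
\item the Weeks manifold;
\item the 3-sphere with a cone singularity along any hyperbolic two-bridge knot, for every cone angle in an interval $(\alpha_1,\alpha_0)$, where $\alpha_0$ is the Euclidean angle of the knot.
\end{enumerate}
\end{thm*}

The first case uses one computer-assisted input, namely an eigenvalue computed by Bonifacio--Maz\'a\v{c}--Pal \cite{BMP}. Our last result needs no hypothesis on $Y$. Denote by $\lambda_1\geq\lambda_2\geq\lambda_3$ the singular values of $\phi$.

\begin{thm*}
(Theorem \ref{thm:general}) If a Nahm pole solution is not isomorphic to the model solution, then at some point $\lambda_1\geq2\coth y$ and $\lambda_1^2>6(\lambda_2^2+\lambda_3^2)$.
\end{thm*}

Several ingredients of the proofs come from earlier work. The Weitzenb\"ock method is that of \cite{MW}, and the comparison with an explicit solution appears in \cite{LT}. Usula \cite[\S6]{Usu} showed, for self-dual connections with a Nahm pole, that the finite part of the Chern--Simons boundary term is the same for all solutions; the first claim of Theorem \ref{thm:identity} is the counterpart of that computation. The trace-free part of $\phi^*\phi$ is central in \cite{Tau}, and the idea of testing the spectrum on symmetric 2-tensors against the square of a 1-form underlies the bootstrap bounds of \cite{BMP}.

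\subsection*{Future directions}

The condition $\Lambda(Y)\geq6$ is restrictive. By Theorem 1.1 of \cite{BMP} it fails whenever $b_1(Y)>0$, and we expect it to hold only for a few closed manifolds of small volume. Theorem \ref{thm:general} locates the remaining difficulty in the region where $\phi$ is large and close to rank one. This is also the region responsible for the possible non-compactness in Theorem A of \cite{Tau}, and a proof of the full conjecture will have to treat it by other means. We also note that our results describe the moduli spaces as sets. To attach the multiplicity $\pm1$ to the model solution one needs its non-degeneracy, a linear question which we do not discuss here.

\section{Hyperbolic cone-manifolds}

\subsection{Definitions and main properties}

Throughout the paper, $Y$ is a closed, connected, oriented hyperbolic cone 3-manifold. This means that $Y$ is a closed manifold obtained by gluing finitely many compact hyperbolic tetrahedra isometrically along their faces. The metric is smooth, of curvature $-1$, away from a finite graph $\Sigma$. We write $Y^\circ=Y\setminus\Sigma$ and $v=\Vol(Y)$. The main case is $\Sigma=\emptyset$, and the reader interested only in this case can ignore the cutoff functions below. Integrals, $L^2$ norms $\|\cdot\|$ and $L^2$ products $(\cdot,\cdot)$ are taken over $Y^\circ$.

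\begin{lem}\label{lem:cutoff}
There are Lipschitz functions $\chi_\varepsilon:Y^\circ\to[0,1]$ with compact support, such that $\chi_\varepsilon\to1$ pointwise and $\|d\chi_\varepsilon\|\to0$ as $\varepsilon\to0$. In particular, if $Z$ is a smooth vector field on $Y^\circ$ with $Z\in L^2$ and $\dv Z\in L^1$, then $\int\dv Z=0$.
\end{lem}

\begin{proof}
Let $r$ be the distance from $\Sigma$. Take $\chi_\varepsilon=0$ for $r\leq\varepsilon^2$, $\chi_\varepsilon=1$ for $r\geq\varepsilon$, and $\chi_\varepsilon$ linear in $\log r$ in between. The $r$-neighborhood of $\Sigma$ has volume $O(r^2)$, so $\|d\chi_\varepsilon\|^2=O(|\log\varepsilon|^{-1})$. For the last claim, note that $|\int\chi_\varepsilon\dv Z|\leq\|d\chi_\varepsilon\|\|Z\|$.
\end{proof}

\subsection{The spectral gap}

\begin{defn}
We denote by $\Lambda(Y)$ the infimum of $\|\nabla H\|^2/\|H\|^2$ over the non-zero, compactly supported, Lipschitz, trace-free symmetric 2-tensors $H$ on $Y^\circ$.
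\end{defn}

By Lemma \ref{lem:cutoff}, the inequality $\|\nabla H\|^2\geq\Lambda(Y)\|H\|^2$ extends to bounded, locally Lipschitz $H$. The following facts are classical; the first is due to Koiso \cite{Koi}. Recall that a symmetric 2-tensor is \emph{TT} if it is trace-free and divergence-free.

\begin{lem}\label{lem:gap}
We always have $\Lambda(Y)\geq3$. If $\Sigma=\emptyset$, then $\Lambda(Y)\geq6$ if and only if every eigenvalue of $\nabla^*\nabla$ on TT tensors is at least $6$.
\end{lem}

\begin{proof}
Integrating by parts and commuting derivatives, for $H$ trace-free and compactly supported we get
\[
\|\nabla H\|^2\geq\int\nabla_kH_{ij}\nabla_jH_{ik}=\|\dv H\|^2+3\|H\|^2.
\]
If $\Sigma=\emptyset$, the trace-free tensors split orthogonally into the TT tensors and the image of the conformal Killing operator. The Lichnerowicz Laplacian $\nabla^*\nabla-6$ preserves this splitting. Since $Y$ is Einstein, the conformal Killing operator intertwines it with the Hodge Laplacian on 1-forms. It is therefore non-negative on the second summand.
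\end{proof}

\section{The Nahm pole boundary condition}

\subsection{Vector valued 1-forms}

Let $E\to Y^\circ$ be an oriented Euclidean vector bundle of rank 3. The cross product makes $E$ a bundle of Lie algebras, and identifies it with $\mathfrak{so}(E)$. An $E$-valued 1-form $\gamma$ is a bundle map $TY^\circ\to E$, that is, a $3\times3$ matrix in oriented orthonormal frames. We can therefore speak of its adjoint $\gamma^*$, its determinant, its singular values, and its Hilbert--Schmidt norm $|\gamma|$. We have
\[
\star\tfrac12[\gamma\wedge\gamma]=\cof\gamma,
\]
where $\cof\gamma$ is the cofactor matrix (cf. the Appendix of \cite{Usu}). Recall that $\cof$ is the gradient of $\det$, and that $\gamma^*\cof\gamma=\det\gamma\cdot1$. We will need the two functions
\begin{equation}\label{eq:Ukappa}
\U(\gamma)=|\cof\gamma|^2-2\det\gamma+2-|\gamma|^2,\qquad\kappa(\gamma)=|\gamma|^2-\frac{3|\cof\gamma|^2}{|\gamma|^2},
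\end{equation}
with $\kappa(0)=0$. The function $\kappa$ is non-negative and homogeneous of degree 2 (cf. \eqref{eq:kappa}).

Given a metric connection $A$ on $E$ and an $E$-valued 1-form $\phi$, we write
\[
B=\star F_A,\qquad C=\cof\phi,\qquad J=\star d_A\phi,\qquad D=\int\det\phi,
\]
and we denote by $\nabla\phi$ the covariant derivative along $Y^\circ$.

\begin{lem}\label{lem:weitz}
Suppose that $\phi$ is bounded, that $B,\nabla\phi\in L^2$, and that $d_A^*\phi=0$. Then
\begin{align}
(B,C)&=\|\phi\|^2+\tfrac12\|J\|^2-\tfrac12\|\nabla\phi\|^2,\label{eq:weitz}\\
\tfrac12\|\nabla\phi\|^2&\geq\frac{\Lambda(Y)}6\int\kappa(\phi).\label{eq:nonlineargap}
\end{align}
\end{lem}

\begin{proof}
Let $Z_i=\langle\phi_j,\nabla_j\phi_i\rangle$. Since $\nabla_i\phi_i=0$ and the Ricci curvature is $-2$, we have $\nabla_i\nabla_j\phi_i=-2\phi_j+F_{ij}\times\phi_i$. Therefore,
\[
\dv Z=|\nabla\phi|^2-|J|^2-2|\phi|^2+2\langle B,C\rangle,
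\]
and \eqref{eq:weitz} follows from Lemma \ref{lem:cutoff}. Now let $H$ be the trace-free part of $\phi^*\phi/|\phi|$, extended by zero where $\phi=0$. By Lemma \ref{lem:lipschitz}, $H$ is bounded and locally Lipschitz, $|\nabla H|^2\leq2|\nabla\phi|^2$ almost everywhere, and $|H|^2=\frac23\kappa(\phi)$. The inequality $\|\nabla H\|^2\geq\Lambda(Y)\|H\|^2$ then gives \eqref{eq:nonlineargap}.
\end{proof}

\subsection{Nahm pole solutions}

In temporal gauge, and for a Higgs field without $dy$ component, the Kapustin--Witten equations on $Y^\circ\times(0,\infty)$ are
\begin{equation}\label{eq:KW}
\partial_yA=J,\qquad\partial_y\phi=B-C,\qquad d_A^*\phi=0.
\end{equation}

\begin{defn}\label{def:nahm}
A \emph{Nahm pole solution} is a smooth solution of \eqref{eq:KW} such that:
\begin{enumerate}
\item $y^2\phi^*\phi\to1$ uniformly on $Y^\circ$ as $y\to0$, and $\phi$ is bounded on $Y^\circ\times I$ for every compact interval $I\subset(0,\infty)$;
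\item $\int_0^{y_1}\big(\|B\|^2+\|\nabla\phi\|^2\big)\,dy<\infty$ for every $y_1>0$;
\item $\int_1^\infty\big(\|\partial_yA\|^2+\|\partial_y\phi\|^2\big)\,dy<\infty$.
\end{enumerate}
Two solutions are \emph{isomorphic} if they are related by a $y$-independent, orientation preserving isometry of the underlying bundles.
\end{defn}

\begin{rem}
When $\Sigma=\emptyset$, this is Definition 1.3 of \cite{Tau}, applied to the adjoint bundle. That definition allows a $dy$ component tending to zero at both ends, but this component vanishes by the maximum principle (Lemma 2.2 of \cite{Tau}). The Appendix of \cite{Tau} shows that the condition at $y=0$ is equivalent to the one of Mazzeo and Witten. Condition (3) holds for every solution which converges smoothly to a flat connection. Our results apply to $\SU(2)$ solutions through their adjoint bundles.
\end{rem}

\subsection{The model solution}

Take $E=TY^\circ$, let $\omega$ be the Levi-Civita connection, and let $e$ be the identity map. Since the curvature is $-1$, we have $\star F_\omega=e$. The pair $(\omega,fe)$ thus solves \eqref{eq:KW} if and only if $f'=1-f^2$. From now on, we fix
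\[
f=\coth y,\qquad\nu=1-f^{-2}\in(0,1),\qquad\text{so that }f'=-\nu f^2.
\]
The pair $(\omega,fe)$ is a Nahm pole solution, which we call the \emph{model solution}. Whether its limit $\omega+ie$ is called the geometric flat connection or, as in \cite{Mik}, the conjugate geometric one, is a matter of orientation conventions.

\section{The renormalized Chern--Simons functional}

The flow \eqref{eq:KW} is the gradient flow of $\CS=(\phi,B)-D$, which is a constant multiple of the imaginary part of the Chern--Simons functional of $A+i\phi$. On the model solution it equals $(3f-f^3)v$, and it diverges as $y\to0$. We remove the divergence with a counterterm which is local in $\phi$.

\begin{defn}
The \emph{renormalized Chern--Simons functional} of a Nahm pole solution is
\[
\Psi(y)=\CS+\nu D-2fv=(\phi,B)-f^{-2}D-2fv.
\]
\end{defn}

Note that $\Psi$ vanishes identically on the model solution.

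\begin{thm}\label{thm:identity}
For every Nahm pole solution, $\Psi$ agrees almost everywhere with a locally absolutely continuous function on $(0,\infty)$, which we still call $\Psi$. We have $\lim_{y\to0}\Psi(y)=0$, and
\begin{equation}\label{eq:identity}
\Psi'=\|B-f^{-2}C\|^2+\Big(1-\frac\nu2\Big)\|J\|^2+\nu\Big(\frac12\|\nabla\phi\|^2+f^2\int\U(\phi/f)\Big).
\end{equation}
\end{thm}

\begin{cor}
Suppose that $\Sigma=\emptyset$, and that the solution converges smoothly to a flat connection with holonomy $\rho$. Then the integral of \eqref{eq:identity} over $(0,\infty)$ equals $2(\Vol(\rho)-\Vol(Y))$.
\end{cor}

\begin{proof}
In the limit $B=C$, so $\Psi\to2D-2v$. The limiting $\phi$ is the differential of a $\rho$-equivariant map to hyperbolic space, so the limiting $D$ is $\Vol(\rho)$ by definition.
\end{proof}

We prove the theorem in three steps. The letter $c$ denotes constants which may depend on the solution, but not on $y$.

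\subsubsection*{The evolution equation}

From \eqref{eq:KW} we get $\partial_yB=\star d_AJ$. The function $\langle\phi,\star d_AJ\rangle-|J|^2$ is the divergence of a vector field bounded by a multiple of $|\phi||J|$. Testing against $\chi_\varepsilon\eta(y)$, with $\eta\in C_c^\infty(0,\infty)$, and letting $\varepsilon\to0$, we obtain in the sense of distributions
\[
\frac d{dy}(\phi,B)=\|B\|^2-(B,C)+\|J\|^2,\qquad D'=(B,C)-\|C\|^2.
\]
The right hand sides are locally integrable, which proves the first claim. Since $(f^{-2})'=2\nu/f$ and $f'=-\nu f^2$, we find
\begin{align*}
\Psi'&=\|B\|^2-(1+f^{-2})(B,C)+f^{-2}\|C\|^2+\|J\|^2-\frac{2\nu}fD+2\nu f^2v\\
&=\|B-f^{-2}C\|^2+\|J\|^2+\nu\Big(f^{-2}\|C\|^2-\frac2fD+2f^2v-(B,C)\Big).
\end{align*}
Lemma \ref{lem:weitz} applies for almost every $y$. By \eqref{eq:weitz}, for every $s>0$ we have
\begin{equation}\label{eq:static}
s^{-2}\|C\|^2-\frac2sD+2s^2v-(B,C)+\frac12\|J\|^2=\frac12\|\nabla\phi\|^2+s^2\int\U(\phi/s).
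\end{equation}
Taking $s=f$, we obtain \eqref{eq:identity}.

\subsubsection*{The Higgs field near the pole}

For $y$ small, say $y\leq y_0$, the map $\phi$ is invertible. Write $\phi=RS$, where $R:TY^\circ\to E$ is an isometry and $S$ is positive and symmetric. Then $yS\to1$ uniformly. Denoting by $\sigma_2$ the second elementary symmetric function of the eigenvalues, \eqref{eq:KW} gives
\begin{equation}\label{eq:trS}
\partial_y\tr S=\langle R,\partial_y\phi\rangle=\langle R,B\rangle-\det(R)\,\sigma_2(S).
\end{equation}
Integrate this over $Y^\circ\times[y,2y]$. The left hand side gives $-(\frac32v+o(1))y^{-1}$, and the right hand side gives $O(y^{1/2})-\det(R)(\frac32v+o(1))y^{-1}$. Hence $\det R=1$.

Set $p=S-f\cdot1$, so that $yp\to0$ uniformly. We claim that
\begin{equation}\label{eq:p}
\|p\|\leq cy^{1/2}.
\end{equation}
Denote by $\mathring p$ and $\tau$ the trace-free part and the trace of $p$. Since $\phi^*C$ is a multiple of the identity, the trace-free part $\mathring T$ of $\phi^*\phi=S^2$ satisfies $|\partial_y\mathring T|\leq c|B|/y$. By Cauchy--Schwarz,
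\[
\|\mathring T(y)\|\leq c+c\int_y^{y_0}\|B(u)\|\frac{du}u\leq cy^{-1/2}.
\]
As $|\mathring p|\leq cy|\mathring T|$, we get $\|\mathring p\|\leq cy^{1/2}$. Next, substituting $S=f\cdot1+p$ in \eqref{eq:trS} gives
\[
\partial_y\tau=-\Big(2f+\frac\tau3\Big)\tau+w,\qquad w=\langle R,B\rangle-3+\frac12|\mathring p|^2.
\]
For $y$ small we have $2f+\tau/3\geq3/(2y)$, and so $\partial_y(y^{3/2}|\tau|)\leq y^{3/2}|w|$. Since $y^{3/2}\tau\to0$, it follows that $|\tau(y)|\leq\int_0^y|w|$. From $|\mathring p|\leq c/y$ we get $\|w\|\leq c\|B\|+cy^{-1/2}$. Therefore $\|\tau\|\leq cy^{1/2}$, and \eqref{eq:p} is proved.

\subsubsection*{The limit at the pole}

Fix a small $y$ for which $B,\nabla\phi\in L^2$, and use $R$ to identify $E$ with $TY^\circ$. Then $\phi=S$ and $A=\omega+a$. Writing $\hat a_k$ for the skew-symmetric matrix $a_k\times\cdot$, we have $\nabla_k\phi=\nabla^\omega_kS+\hat a_kS$. The first term is symmetric, and the skew-symmetric part of the second is $\frac12(\hat a_kS+S\hat a_k)$. Since the eigenvalues of $S$ are comparable to $1/y$,
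\[
|a|\leq cy|\nabla\phi|,\qquad|\nabla^\omega S|\leq c|\nabla\phi|.
\]
Now $B=e+\star d_\omega a+\cof a$. Integrating by parts with Lemma \ref{lem:cutoff}, we obtain
\[
\Big|(\phi,B)-\int\tr S\Big|=\big|(\star d_\omega S,a)+(S,\cof a)\big|\leq cy\|\nabla\phi\|^2.
\]
In the remaining part of $\Psi$, the divergent terms and the terms linear in $p$ cancel exactly:
\[
\tr S-f^{-2}\det S-2f=-f^{-1}\sigma_2(p)-f^{-2}\det p.
\]
This is bounded by $cy|p|^2$. By \eqref{eq:p}, we conclude that $|\Psi|\leq cy(\|\nabla\phi\|^2+y)$ for almost every small $y$. Hence $|\Psi|/y$ is integrable near $0$.

Finally, for $y$ small the singular values of $\phi/f$ are less than 2. By \eqref{eq:identity}, \eqref{eq:nonlineargap}, Lemma \ref{lem:gap} and Lemma \ref{lem:algebra}(2), $\Psi$ is then non-decreasing near $0$. It therefore has a limit, which must be zero because $|\Psi|/y$ is integrable. This completes the proof of Theorem \ref{thm:identity}.

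\section{Uniqueness of the model solution}

\begin{thm}\label{thm:unique}
If $\Lambda(Y)\geq6$, then every Nahm pole solution is isomorphic to the model solution.
\end{thm}

\begin{thm}\label{thm:general}
Let $Y$ be arbitrary. Suppose that, at each point of $Y^\circ\times(0,\infty)$, the singular values $\lambda_1\geq\lambda_2\geq\lambda_3$ of a Nahm pole solution satisfy $\lambda_1<2f$ or $\lambda_1^2\leq6(\lambda_2^2+\lambda_3^2)$. Then the solution is isomorphic to the model solution.
\end{thm}

Both theorems follow from the next proposition. For the first, take $\theta=1$ and use Lemma \ref{lem:algebra}(1). For the second, take $\theta=\frac12$ and use Lemmas \ref{lem:gap} and \ref{lem:algebra}(2).

\begin{prop}
Let $0<\theta\leq\Lambda(Y)/6$, and let $(A,\phi)$ be a Nahm pole solution. Suppose that, at each point of $Y^\circ\times(0,\infty)$ and for every $s\geq f(y)$, we have $(\U+\theta\kappa)(\phi/s)\geq0$, with equality only if $\phi/s$ is an orientation preserving isometry. Then $(A,\phi)$ is isomorphic to the model solution.
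\end{prop}

\begin{proof}
By \eqref{eq:identity} and \eqref{eq:nonlineargap}, for almost every $y$ we have
\begin{equation}\label{eq:monotone}
\Psi'\geq\|B-f^{-2}C\|^2+\frac12\|J\|^2+\nu f^2\int(\U+\theta\kappa)(\phi/f)\geq0.
\end{equation}
Thus $\Psi$ is non-decreasing, and it starts from zero by Theorem \ref{thm:identity}. We will show that it is non-positive at infinity.

By condition (3) of Definition \ref{def:nahm}, we have $\|\phi\|\leq cy^{1/2}$ for $y\geq1$. By the same condition, there is a sequence $y_j\to\infty$, avoiding any given null set, along which $y(\|J\|^2+\|\partial_y\phi\|^2)\to0$. In particular, $(\phi,\partial_y\phi)\to0$ along this sequence.

Fix $s>1$. For $j$ large we have $s\geq f(y_j)$, so the right hand side of \eqref{eq:static} is non-negative at $y_j$. Substituting $B=C+\partial_y\phi$ on the left, we get
\begin{align*}
\frac2sD&\leq2s^2v+\frac12\|J\|^2-(1-s^{-2})\|C\|^2-(\partial_y\phi,C)\\
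&\leq2s^2v+\frac12\|J\|^2+\frac{\|\partial_y\phi\|^2}{4(1-s^{-2})}.
\end{align*}
Hence $\limsup D(y_j)\leq s^3v$. Since $s>1$ is arbitrary, $\limsup D(y_j)\leq v$. On the other hand, $(\phi,C)=3D$, and therefore
\[
\Psi=(\phi,\partial_y\phi)+(3-f^{-2})D-2fv.
\]
It follows that $\limsup\Psi(y_j)\leq0$, so $\Psi$ vanishes identically.

Every term of \eqref{eq:monotone} must then vanish. By continuity, $J=0$, $B=f^{-2}C$ and $\phi=fR$ everywhere, where $R:TY^\circ\to E$ is an orientation preserving isometry. We have $C=f^2R$ and $B=R$, so $\partial_y\phi=(1-f^2)R=f'R$. Thus $R$ does not depend on $y$. Finally, $d_AR=0$ says that the metric connection $R^*A$ is torsion-free, so $R^*A=\omega$. The map $R$ is the desired isomorphism.
\end{proof}

\section{Examples}

\subsection{The Weeks manifold}

Let $W=\Gamma\backslash\mathrm H^3$ be the Weeks manifold. It has volume $0.942707\ldots$, the least among closed orientable hyperbolic 3-manifolds \cite{GMM}.

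\begin{thm}\label{thm:weeks}
We have $\Lambda(W)\geq6$. Consequently, the model solution is the only Nahm pole solution over $W$.
\end{thm}

The proof uses the method of Booker--Str\"ombergsson \cite{BS}, which was adapted to hyperbolic 3-manifolds by Lin--Lipnowski \cite{LL}. Write the eigenvalues of $\nabla^*\nabla$ on TT tensors, repeated with multiplicity, as $t_j^2+3$ with $t_j\geq0$. We need two results from \cite{BMP}.
\begin{enumerate}
\item \emph{The trace formula} (\S5 of \cite{BMP}). If $h$ is even, smooth and compactly supported, and $\hat h(t)=\int h(u)e^{-itu}du$, then
\begin{equation}\label{eq:trace}
\sum_j\hat h(t_j)=\frac{\Vol(W)}\pi\big(4h(0)-h''(0)\big)+\sum_{[\gamma]\neq1}\frac{\ell_0\cos2\vartheta}{\cosh\ell-\cos\vartheta}\,h(\ell).
\end{equation}
The sum is over conjugacy classes of $\Gamma$. Here $\ell+i\vartheta$ is the complex length of $\gamma$, and $\ell_0$ is the length of the underlying primitive class.
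\item \emph{The first eigenvalue of an orbifold} (Table 1 of \cite{BMP}, computer-assisted). For the orbifold m015$(3,0)$, of volume $0.3142$, the first TT eigenvalue has $t_1=4.5139(5)$. We only use that $t_1\geq\sqrt3$.
\end{enumerate}
This orbifold is the 3-sphere with cone angle $2\pi/3$ along the knot $5_2$, and $W$ is its 3-fold cyclic cover \cite{MV}.

\begin{proof}[Proof of Theorem \ref{thm:weeks}]
By Lemma \ref{lem:gap}, we must show that $t_j\geq\sqrt3$ for all $j$. Suppose otherwise. By (2), the corresponding eigenspace is a real representation of $\mathbb Z_3$ without invariant vectors. Hence at least \emph{two} of the $t_j$ lie in $[0,\sqrt3]$.

Let $g(u)=\cos(\pi u/2)-\frac1{20}\cos(3\pi u/2)$ on $[-1,1]$, extended by zero, and let $h=g*g$. With $\varphi=\pi u/2$, for $0\leq u\leq2$ we have
\[
h(u)=\Big(1-\frac u2\Big)\Big(\cos\varphi+\frac{\cos3\varphi}{400}\Big)+\frac1\pi\Big(\sin\varphi+\frac{\sin^3\varphi}{10}+\frac{\sin3\varphi}{1200}\Big).
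\]
Approximating $g$ in $H^1$ by smooth even functions supported in $(-1,1)$, and using Fatou's Lemma, we see that $\sum\hat h(t_j)$ is at most the right hand side of \eqref{eq:trace}. Now $\hat h=\hat g^2\geq0$, where
\[
\hat g(t)=\cos t\,\Big(\frac{\pi}{\pi^2/4-t^2}+\frac1{20}\cdot\frac{3\pi}{9\pi^2/4-t^2}\Big).
\]
Since $g\geq0$, the function $\hat g$ is decreasing on $[0,\pi]$, and $\hat g(\sqrt3)=0.9431\ldots$. Therefore,
\begin{equation}\label{eq:lower}
\sum_j\hat h(t_j)\geq2\hat g(\sqrt3)^2>1.778.
\end{equation}

We now bound the right hand side of \eqref{eq:trace}. We have $h(0)=\frac{401}{400}$ and $-h''(0)=\frac{\pi^2}4\cdot\frac{409}{400}$, so the volume term is less than $1.961$. Only classes with $\ell<2$ contribute to the sum, and they are described by Lemma \ref{lem:lengths}. Their complex lengths are recovered from their traces $x$ by $4\cosh\ell=|x|^2+|x^2-4|$ and $4\cos\vartheta=|x|^2-|x^2-4|$. With $\xi$ as in \S\ref{subsec:weeks}, we obtain the following values, rounded to four decimals.
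\[
\begin{array}{l|l|c|r|c|r}
\text{class}&\pm\text{trace}&\ell&\cos\vartheta&h(\ell)&\text{term in \eqref{eq:trace}}\\\hline
\gamma_1&\xi&0.5846&-0.7984&0.6970&0.0567\\
\gamma_1^2&\xi^2-2&1.1692&0.2748&0.2272&-0.0757\\
\gamma_1^3&2\xi+1&1.7538&0.3596&0.0079&-0.0013\\
\gamma_2&\xi^2-1&0.7941&-0.6699&0.5191&-0.0211\\
\gamma_2^2&\xi^2+\xi+1&1.5883&-0.1025&0.0349&-0.0102\\
\gamma_3&\xi^2+\xi&1.2899&-0.7914&0.1536&0.0182
\end{array}
\]
The classes of type $\gamma_1,\gamma_2,\gamma_3$ are primitive, as one sees from the lengths. Together with its powers, each of them contributes less than $-0.020$, $-0.031$ and $0.019$ respectively. Any further class with $\ell<2$ has the trace of $\gamma_1^2$, $\gamma_1^3$ or $\gamma_2^2$, so it has $\cos2\vartheta<0$ and contributes negatively. By Lemma \ref{lem:lengths}, there are at least six classes of each of the first two types, and exactly six of the third. Hence
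\[
\sum_j\hat h(t_j)<1.961+6(-0.020-0.031+0.019)=1.769,
\]
which contradicts \eqref{eq:lower}. The last claim follows from Theorem \ref{thm:unique}.
\end{proof}

\subsection{Two-bridge knots}

Let $K\subset S^3$ be a hyperbolic two-bridge knot. There is an angle $\alpha_0\in[2\pi/3,\pi)$ such that $S^3$ carries a cone structure $Y_\alpha$, with cone angle $\alpha$ along $K$, which is hyperbolic for $0<\alpha<\alpha_0$ and Euclidean for $\alpha=\alpha_0$ (cf. \cite{Por04}). We use two facts about the Euclidean structure.
\begin{enumerate}
\item Since $S^3\setminus K$ is not Seifert fibered, the holonomy of $Y_{\alpha_0}$ fixes no non-zero trace-free symmetric matrix (\S2 of \cite{PW}).
\item The hyperbolic structures regenerate from $Y_{\alpha_0}$ (\cite{Por98}, and \S5 of \cite{PW}). Namely, there are $\varepsilon_\alpha\to0$ and $r_0>0$ with the following property. After rescaling $Y_\alpha$ to curvature $-\varepsilon_\alpha^2$, the tube of radius $2r_0$ around $K$ is embedded, and the complement $N_\alpha$ of the open tube of radius $r_0$ converges smoothly to $N_{\alpha_0}$ as $\alpha\uparrow\alpha_0$.
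\end{enumerate}

\begin{thm}\label{thm:bridge}
We have $\Lambda(Y_\alpha)\to\infty$ as $\alpha\uparrow\alpha_0$. Consequently, there is $\alpha_1<\alpha_0$ such that the model solution is the only Nahm pole solution over $Y_\alpha$, for every $\alpha\in(\alpha_1,\alpha_0)$.
\end{thm}

\begin{proof}
The gap of the rescaled metric is $\varepsilon_\alpha^2\Lambda(Y_\alpha)$, so it suffices to bound this gap away from zero. If this were impossible, there would be angles $\alpha_n\uparrow\alpha_0$ and trace-free symmetric tensors $H_n$ with $\|H_n\|=1$ and $\|\nabla H_n\|\to0$ in the rescaled metrics.

In the tube, the volume element is uniformly comparable to $r\,dr\,d\vartheta\,dz$. If $u(2r_0)=0$, Cauchy--Schwarz gives $\int_0^{2r_0}u^2r\,dr\leq r_0^2\int_0^{2r_0}(u')^2r\,dr$. Apply this along each radial segment to $u=\zeta(r)|H_n|$, where $\zeta=1$ on $[0,r_0]$ and $\zeta(2r_0)=0$. We obtain
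\[
1=\|H_n\|^2\leq c\|\nabla H_n\|^2+c\int_{N_{\alpha_n}}|H_n|^2,
\]
with $c$ independent of $n$. By Rellich's Theorem, a subsequence of the $H_n$ then converges in $L^2$ to a non-zero parallel trace-free symmetric tensor on $N_{\alpha_0}$. Since $N_{\alpha_0}$ is a deformation retract of $S^3\setminus K$, this contradicts (1). The last claim follows from Theorem \ref{thm:unique}.
\end{proof}

\appendix
\stepcounter{section}
\section*{Appendix}

\subsection{Matrix inequalities}

Let $\gamma$ be a real $3\times3$ matrix with singular values $\lambda_1\geq\lambda_2\geq\lambda_3$, and set $\mu_i=\lambda_i^2$. Then $|\gamma|^2=\sum\mu_i$ and $|\cof\gamma|^2=\sum_{i<j}\mu_i\mu_j$. The functions \eqref{eq:Ukappa} can therefore be written as
\begin{equation}\label{eq:kappa}
\kappa(\gamma)=\frac{\sum_{i<j}(\mu_i-\mu_j)^2}{2|\gamma|^2},\qquad\U(\gamma)=\prod_i(1-\mu_i)+(1-\det\gamma)^2.
\end{equation}

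\begin{lem}\label{lem:lipschitz}
The map $\Phi(\gamma)=\gamma^*\gamma/|\gamma|$, with $\Phi(0)=0$, is $\sqrt2$-Lipschitz. Its trace-free part satisfies $|\tf\Phi(\gamma)|^2=\frac23\kappa(\gamma)$.
\end{lem}

\begin{proof}
The second claim follows from \eqref{eq:kappa}. For the first, by homogeneity it suffices to bound $d\Phi$ at a matrix with $|\gamma|=1$. Let $H$ be symmetric, with largest and smallest eigenvalues $a$ and $b$, and set $m=\tr(\gamma^*\gamma H)$. Then $\langle d\Phi(X),H\rangle=\langle X,2\gamma H-m\gamma\rangle$. From $(a-H)(H-b)\geq0$ we get $\tr(\gamma^*\gamma H^2)\leq(a+b)m-ab$. Therefore,
\begin{align*}
|2\gamma H-m\gamma|^2&=4\tr(\gamma^*\gamma H^2)-3m^2\leq4(a+b)m-3m^2-4ab\\
&\leq\tfrac43(a+b)^2-4ab\leq2(a^2+b^2)\leq2|H|^2.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:algebra}
The following inequalities hold, with equality only if $\gamma\in\SO(3)$:
\begin{enumerate}
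\item $\U(\gamma)+\kappa(\gamma)\geq0$, for every $\gamma$;
\item $\U(\gamma)+\frac12\kappa(\gamma)\geq0$, provided that $\lambda_1<2$ or $\lambda_1^2\leq6(\lambda_2^2+\lambda_3^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $|\cof\gamma|=\sqrt3u^2$ with $u\geq0$. Since $\kappa\geq0$, we have $|\gamma|^2\geq3u^2$, and so $\kappa\geq|\gamma|^2-3u^2$. The AM--GM inequality gives $\det\gamma\leq u^3$. Hence
\[
\U+\kappa\geq3u^4-2u^3-3u^2+2=(u-1)^2(3u^2+4u+2)\geq0.
\]
Equality forces $u=1$ and equality in AM--GM, that is, $\gamma\in\SO(3)$.

(2) We use \eqref{eq:kappa}. If $\prod(1-\mu_i)\geq0$, the inequality is clear, and equality forces $\mu_1=\mu_2=\mu_3$ and $\det\gamma=1$. If all the $\mu_i$ exceed 1, we apply twice the inequality $(a^2-1)(b^2-1)\leq(ab-1)^2$, and we get
\[
\prod(\mu_i-1)<(\lambda_1^2\lambda_2^2-1)(\lambda_3^2-1)\leq(|\det\gamma|-1)^2.
\]
Thus $\U>0$ in this case.

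It remains to consider $\mu_1>1>\mu_2$. Set $u=\mu_1-1>0$ and $m=1-\frac12(\mu_2+\mu_3)\in(0,1]$. Then $|\gamma|^2=3+u-2m$, $(1-\mu_2)(1-\mu_3)\leq m^2$, and $|\gamma|^2\kappa\geq(u+m)^2$. Therefore,
\[
2|\gamma|^2\big(\U+\tfrac12\kappa\big)\geq q(u)+2(3+u-2m)(1-\det\gamma)^2,
\]
where
\[
q(u)=(1-2m^2)u^2+2m(1-m)(1-2m)u+m^2.
\]
If $m\leq\frac23$, then $q(u)\geq\frac19u^2-\frac14mu+m^2>0$. If $m>\frac23$, then $\mu_2+\mu_3<\frac23$, and either hypothesis gives $\lambda_1<2$, i.e. $u<3$. Moreover, $\det\gamma\leq\lambda_1(1-m)\leq2(1-m)$. It thus suffices to show that
\[
\tilde q(u)=q(u)+2(3+u-2m)(2m-1)^2
\]
is positive on $(0,3)$. Its constant coefficient is positive, and so is its linear coefficient $2(2m-1)(m^2+m-1)$. This settles the case $2m^2\leq1$. If $2m^2>1$, then $\tilde q$ is concave, and $\tilde q(3)=(1-m)^2(21-4m)\geq0$.
\end{proof}

\subsection{Short geodesics of the Weeks manifold}\label{subsec:weeks}

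We recall the arithmetic description of $W$ from \cite{CFJR,MR}. Let $k=\mathbb Q(\xi)$, where $\xi^3-\xi+1=0$. This field has discriminant $-23$ and class number 1, and its ring of integers is $\mathbb Z[\xi]$. The real value of $\xi$ is $-1.324718$, and we embed $k$ in $\mathbb C$ by $\xi\approx0.662359+0.562280i$. Let $\OO$ be a maximal order of the quaternion algebra over $k$ ramified at the real place and at the prime $\pp=(\xi+2)$ of norm 5. Then $\Gamma$ has index 3 in $\Gamma_0=\OO^1/\pm1$, and $H_1(W;\mathbb Z)=\mathbb Z_5^2$.

The residue field of $\OO$ at $\pp$ is $\mathbb F_{25}$, whose elements of norm one form a group of order 6. By strong approximation, reduction gives a surjection $\Gamma_0\to\mathbb Z_3$. Its kernel contains $\Gamma$, because $H_1(W;\mathbb Z)$ is a 5-group, and hence it equals $\Gamma$. Thus an element of $\Gamma_0$ lies in $\Gamma$ if and only if its trace is $\pm2$ modulo $\pp$.

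\begin{lem}\label{lem:lengths}
Up to sign, the trace of an element of $\Gamma$ of length $0<\ell<2$ is one of
\[
\xi,\qquad\xi^2-2,\qquad2\xi+1,\qquad\xi^2-1,\qquad\xi^2+\xi+1,\qquad\xi^2+\xi.
\]
There are at least six conjugacy classes with trace $\pm\xi$, at least six with trace $\pm(\xi^2-1)$, and exactly six with trace $\pm(\xi^2+\xi)$.
\end{lem}

\begin{proof}
Write the trace as $x=a+b\xi+c\xi^2$, with $a,b,c\in\mathbb Z$. It satisfies three conditions: $a+3b-c\equiv\pm2$ modulo 5; its real conjugate lies in $[-2,2]$; and it lies in the ellipse $|x-2|+|x+2|<4\cosh1$, whose semi-axes are less than $3.09$ and $2.36$. Comparing the real conjugate with $\operatorname{Re}x$, and looking at $\operatorname{Im}x$, we get
\[
|1.9871b-1.6323c|<5.09,\qquad|0.5623b+0.7449c|<2.36.
\]
Since $x$ is not real, up to sign the pair $(b,c)$ is one of
\[
(1,0),\ (2,0),\ (-1,1),\ (0,1),\ (1,1),\ (2,1),\ (0,2),\ (1,2),\ (0,3).
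\]
For each pair, the first two conditions leave at most two values of $a$. Testing them against the third gives the list.

Now let $x$ be $\xi$, $\xi^2-1$ or $\xi^2+\xi$, and let $L=k(\gamma)$ with $\gamma^2-x\gamma+1=0$. The norm of $x^2-4$ has absolute value $35$, $55$ or $115$ respectively. These numbers are square-free, so $\mathbb Z[\xi][\gamma]$ is the ring of integers of $L$, and $\pp$ ramifies in $L$. The real place ramifies as well. The order $\OO$ has class number 1, so by Eichler's embedding formula (\S III.5 of \cite{Vig}) the elements of $\OO^1$ of trace $x$ form exactly $h(L)$ classes under conjugation by $\OO^\times$. Here $h(L)$ is the class number of $L$. In particular such elements exist, and they lie in $\Gamma$.

The centralizer of such an element in $\OO^1$ lies in a copy of $L$, which has residue field $\mathbb F_5$ at $\pp$. It therefore reduces to $\pm1$. It follows that $\Gamma_0/\Gamma\simeq\mathbb Z_3$ acts freely on the $\Gamma$-conjugacy classes with trace $\pm x$. Inversion commutes with this action, and is also free because $\Gamma$ is torsion-free. Hence there are at least six classes. On the other hand, the squares have index 2 among the units of $k$ which are positive at the real place, so $\mathbb Z[\xi]^\times\OO^1$ has index at most 2 in $\OO^\times$. Hence there are at most $6h(L)$ classes.

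It remains to show that $h(L)=1$ when $x=\xi^2+\xi$. The field $L$ is totally complex of degree 6, and its discriminant has absolute value $23^2\cdot115$, so its Minkowski bound is less than 8. The only primes of $k$ of norm less than 8 are $(\xi+2)$ and $(\xi-2)$. We have
\[
N_{L/k}(\gamma-1)=(1-\xi)(\xi+2),\qquad N_{L/k}(\gamma-\xi)=2-\xi,
\]
and $1-\xi$ is a unit. The primes of $L$ above these two primes are therefore principal.
\end{proof}

\begin{thebibliography}{CFJR}

\bibitem[AK]{AK} J.~E. Andersen and R.~Kashaev, \emph{A TQFT from quantum Teichm\"uller theory}, Comm. Math. Phys. 330 (2014), 887--934.

\bibitem[BMP]{BMP} J.~Bonifacio, D.~Maz\'a\v{c} and S.~Pal, \emph{Spectral bounds on hyperbolic 3-manifolds: associativity and the trace formula}, arXiv:2308.11174.

\bibitem[BS]{BS} A.~Booker and A.~Str\"ombergsson, \emph{Numerical computations with the trace formula and the Selberg eigenvalue conjecture}, J. Reine Angew. Math. 607 (2007), 113--161.

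\bibitem[CFJR]{CFJR} T.~Chinburg, E.~Friedman, K.~Jones and A.~Reid, \emph{The arithmetic hyperbolic 3-manifold of smallest volume}, Ann. Scuola Norm. Sup. Pisa 30 (2001), 1--40.

\bibitem[GMM]{GMM} D.~Gabai, R.~Meyerhoff and P.~Milley, \emph{Minimum volume cusped hyperbolic three-manifolds}, J. Amer. Math. Soc. 22 (2009), 1157--1215.

\bibitem[He17]{HeGlu} S.~He, \emph{A gluing theorem for the Kapustin--Witten equations with a Nahm pole}, arXiv:1707.06182.

\bibitem[He18]{HeExp} S.~He, \emph{The expansions of the Nahm pole solutions to the Kapustin--Witten equations}, arXiv:1808.03886.

\bibitem[HM]{HM} S.~He and R.~Mazzeo, \emph{Classification of Nahm pole solutions of the Kapustin--Witten equations on $S^1\times\Sigma\times\mathbb R^+$}, arXiv:1901.00274.

\bibitem[KW]{KW} A.~Kapustin and E.~Witten, \emph{Electric-magnetic duality and the geometric Langlands program}, Commun. Number Theory Phys. 1 (2007), 1--236.

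\bibitem[Koi]{Koi} N.~Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math. 15 (1978), 419--433.

\bibitem[LT]{LT} N.~C. Leung and R.~Takahashi, \emph{Energy bound for Kapustin--Witten solutions on $S^3\times\mathbb R^+$}, arXiv:1801.04412.

\bibitem[LL]{LL} F.~Lin and M.~Lipnowski, \emph{The Seiberg--Witten equations and the length spectrum of hyperbolic three-manifolds}, J. Amer. Math. Soc. 35 (2022), 233--293.

\bibitem[MR]{MR} C.~Maclachlan and A.~Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem[MW]{MW} R.~Mazzeo and E.~Witten, \emph{The Nahm pole boundary condition}, arXiv:1311.3167.

\bibitem[MV]{MV} A.~Mednykh and A.~Vesnin, \emph{Covering properties of small volume hyperbolic 3-manifolds}, J. Knot Theory Ramifications 7 (1998), 381--392.

\bibitem[Mik]{Mik} V.~Mikhaylov, \emph{Teichm\"uller TQFT vs Chern--Simons theory}, arXiv:1710.04354.

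\bibitem[Por98]{Por98} J.~Porti, \emph{Regenerating hyperbolic and spherical cone structures from Euclidean ones}, Topology 37 (1998), 365--392.

\bibitem[Por04]{Por04} J.~Porti, \emph{Spherical cone structures on 2-bridge knots and links}, Kobe J. Math. 21 (2004), 61--70.

\bibitem[PW]{PW} J.~Porti and H.~Weiss, \emph{Deforming Euclidean cone 3-manifolds}, Geom. Topol. 11 (2007), 1507--1538.

\bibitem[Tau]{Tau} C.~H. Taubes, \emph{Sequences of Nahm pole solutions to the $\SU(2)$ Kapustin--Witten equations}, arXiv:1805.02773.

\bibitem[Usu]{Usu} M.~Usula, \emph{Nahm poles and 0-instantons}, arXiv:2603.13805.

\bibitem[Vig]{Vig} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Mathematics 800, Springer, 1980.

\bibitem[Wit]{Wit} E.~Witten, \emph{Fivebranes and knots}, Quantum Topol. 3 (2012), 1--137.

\end{thebibliography}
\end{document}
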